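\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{notation}{Notation}
\newtheorem{problem}{Problem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the density threshold for $d$-cuts \\ in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-cut is a partition of the vertices of a graph into two non-empty parts such that each vertex has at most $d$ neighbors in the opposite part. Neopryatnaya, Verdenko and Voronov asked for the smallest limiting edge density $\alpha_d$ of graphs with no $d$-cut, and located it in an interval of length about $1/4$. We prove that $\alpha_d=\frac{d^2+3d+1}{2d+1}-d^{-\Theta(d)}$ as $d\to\infty$. Thus their construction is optimal up to a superexponentially small term, and this term cannot be dropped. For $d\geq 30$ we also find the exact threshold among graphs with no vertex of degree $d+3$.
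\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph and $d$ a positive integer. A partition $V=A\sqcup B$ into non-empty sets is a \emph{$d$-cut} if no vertex has more than $d$ neighbors in the opposite set. A graph with at least two vertices and no $d$-cut is called \emph{immune}; the value of $d$ will be clear from the context. For $n\geq 2d+1$, let $\mu_d(n)$ be the least number of edges in an immune graph of order $n$.

A $1$-cut is also known as a matching cut. The extremal problem in this case goes back to Farley and Proskurowski~\cite{FP}. Its solution, together with a description of the extremal graphs, can be found in~\cite{BFP}.

\begin{theorem}[\cite{FP,BFP}]
For $n\geq 3$ we have $\mu_1(n)=\lceil 3(n-1)/2\rceil$.
\end{theorem}

General $d$-cuts were introduced by Gomes and Sau~\cite{GS}, who studied their algorithmic complexity and graphs of maximum degree at most $d+2$. The corresponding extremal question was raised in~\cite{NVV}.

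\begin{problem}[Neopryatnaya, Verdenko, Voronov, 2026]
\label{prob:main}
For $d\geq 3$, determine $\alpha_d=\lim_{n\to\infty}\mu_d(n)/(n-1)$.
\end{problem}

Throughout the paper we write
\[
\gamma_d=\frac{d^2+3d+1}{2d+1}=\frac d2+\frac54-\frac1{8d+4}.
\]
The best bounds we know of, both proved in~\cite{NVV} for $d\geq3$, are:
\begin{itemize}
\item $\alpha_d\geq \frac d2+1-\frac1{2d+4}$,
\item $\alpha_d\leq\gamma_d$.
\end{itemize}
Our main result shows that the second one is extremely close to the truth.

\begin{theorem}
\label{thm:lower}
Let $d\geq224$ and $\eta_d=(d+3)^4(120/d)^{(d-1)/2}$. Every graph of order $n$ with fewer than $(\gamma_d-\eta_d)(n-1)$ edges has a $d$-cut.
\end{theorem}

It is natural to guess that $\eta_d$ is an artifact of the proof and that $\alpha_d=\gamma_d$. This is false for every $d\geq3$.

\begin{theorem}
\label{thm:upper}
For every $d\geq3$ we have $\alpha_d\leq\gamma_d-(d+3)^{-40(d+3)}$.
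\end{theorem}

Together, these theorems give
\[
\alpha_d=\frac{d^2+3d+1}{2d+1}-d^{-\Theta(d)}\qquad(d\to\infty).
\]
This answers Problem~\ref{prob:main} to all orders in $1/d$ and gives the logarithm of the remainder up to a constant factor. We do not obtain an exact formula for the remainder. The next theorem covers smaller values of $d$, and shows that the remainder is due to the vertices of a single degree.

\begin{theorem}
\label{thm:explicit}
Let $d\geq30$, and let $G$ be a graph of order $n$.
\begin{enumerate}
\item[(a)] If $G$ has fewer than $\left(\frac d2+\frac54-\frac{11}{8d+44}\right)(n-1)$ edges, then $G$ has a $d$-cut.
\item[(b)] If $G$ has no vertex of degree $d+3$ and has fewer than $\gamma_d(n-1)$ edges, then $G$ has a $d$-cut.
\end{enumerate}
\end{theorem}

The constant in (b) is best possible. Indeed, \cite{NVV} contains immune graphs of density arbitrarily close to $\gamma_d$ in which one vertex has large degree and all others have degree $d+2$.

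We borrow the notion of a quality function from the work of Bogdanov, Neustroeva, Sokolov, Volostnov, Russkin and Voronov~\cite{BNSVRV} on forest and bipartite vertex cuts, which continues the line started by Chen and Yu~\cite{CY}. There a linear quality function constrains a minimal counterexample, the vertices of smallest degree are counted separately, and the resulting inequalities are added with suitable weights. Such functions are also familiar from the potential method~\cite{KY}. Our quality function includes a non-linear penalty for every vertex of large degree, and we take a minimal counterexample among vertex subsets of a fixed graph. This is done in Sections~\ref{sec:prop} and~\ref{sec:min}, and yields a first inequality in Section~\ref{sec:first}. Section~\ref{sec:second} gives a second inequality, and a weighted sum of the two proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:construction} by modifying the construction of~\cite{NVV}.

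\section{Preliminaries}

As in~\cite{BNSVRV}, $G|_M$ is the subgraph induced on $M$, and $|G|$ and $e(G)$ are the numbers of vertices and edges. We abbreviate $e(G|_M)$ to $e(M)$. The number of edges between disjoint sets $M$ and $M'$ is $e(M,M')$, and $\deg_M v$ is the number of neighbors of $v$ in $M$.

The following two operations were used in~\cite{NVV}.

\begin{observation}
\label{obs:glue}
Gluing two immune graphs at a vertex produces an immune graph. So does adding to an immune graph a new vertex with $d+1$ neighbors.
\end{observation}

Indeed, a $d$-cut cannot split an immune subgraph. By gluing many copies of one graph and then adding a bounded number of vertices, we see that the limit in Problem~\ref{prob:main} exists and that
\begin{equation}
\label{eq:inf}
\alpha_d=\inf\left\{\frac{e(G)}{|G|-1}\;:\;G\text{ is immune}\right\}.
\end{equation}

An immune graph has minimum degree at least $d+1$, since otherwise a single vertex forms one side of a $d$-cut.

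\begin{definition}
The demand of a vertex $v$ is $k(v)=\deg v-d$. A non-empty set $B$ is cohesive if $\deg_Bv\geq k(v)$ for all $v\in B$.
\end{definition}

The name is adapted from~\cite{BL}. We always use it in the following way.

\begin{observation}
\label{obs:cut}
If $G$ is immune and $B\neq V$ is cohesive, then some vertex outside $B$ has at least $d+1$ neighbors in $B$.
\end{observation}

\begin{notation}
For an immune graph $G$, let:
\begin{itemize}
\item $I$, $L$ and $Z$ be the sets of vertices of degree $d+1$, $d+2$ and $d+3$, respectively,
\item $H$ be the set of vertices of degree at least $d+4$,
\item $\Phi(G)=(2d+1)e(G)-(d^2+3d+1)|G|=(2d+1)\bigl(e(G)-\gamma_d|G|\bigr)$.
\end{itemize}
\end{notation}

Up to a negative factor, $\Phi$ is the quality function of~\cite{BNSVRV} with parameters $(\gamma_d,0)$. Our goal is to bound it from below.

\begin{lemma}
\label{lm:identity}
For every immune graph $G$,
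\begin{equation}
\label{eq:identity}
\Phi(G)=|L|-e(L\cup I)-d|I|-|Z|+e(Z\cup H)+\sum_{h\in H}\bigl(d(k(h)-3)-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Summing the degrees over $L\cup I$ and over $V$, respectively, gives
\begin{align}
e(G)-(d+1)|G|&=|L|-e(L\cup I)+e(Z\cup H)-(d+1)|Z\cup H|,\notag\\
2e(G)-(d+2)|G|&=\sum_{h\in Z\cup H}(k(h)-2)-|I|.\label{eq:degrees}
\end{align}
Add the first equality to $d$ times the second.
\end{proof}

In Sections~\ref{sec:prop}--\ref{sec:second}, all lemmas and corollaries are stated under the assumptions
\begin{equation}
\label{eq:standing}
d\geq30,\qquad G\text{ is immune},\qquad H\neq\varnothing.
\end{equation}
The last one will be removed by gluing. Under~\eqref{eq:standing} the set $I$ is independent, since two adjacent vertices of $I$ would contradict Observation~\ref{obs:cut}.

\section{Properties of vertices of small degree}
\label{sec:prop}

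\begin{definition}
A set $Q\subset L$ is safe if $\deg_Qh\leq d-2$ for every $h\in H$.
\end{definition}

The next lemma extends the shortest cycle argument that is standard for graphs of maximum degree $d+2$ (cf.~\cite{GS}).

\begin{lemma}
\label{lm:safe}
If $Q$ is safe, then:
\begin{enumerate}
\item[(a)] $G|_Q$ is a forest;
\item[(b)] each component of $G|_Q$ contains at most one neighbor of any vertex of $L\setminus Q$, and at most two neighbors of any vertex of $Z$;
\item[(c)] each component of $G|_Q$ sends at most one edge to $I$.
\end{enumerate}
In particular, $e(Q)+e(Q,I)\leq|Q|$.
\end{lemma}

\begin{proof}
Call a non-empty set $P\subset Q$ \emph{closable} if $G|_P$ is connected and $P\cup S$ is cohesive for some $S\subset V\setminus H$ with $|S|\leq2$. Note that if a vertex $w\notin H$ lies outside a tree in $G|_Q$ and has at least $\max\{2,k(w)\}$ neighbors in it, then the smallest subtree containing some $\max\{2,k(w)\}$ or more of these neighbors is closable, with $S=\{w\}$. Indeed, all its leaves are adjacent to $w$.

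Hence a violation of (b) gives a closable set. So does a violation of (a), with $S=\varnothing$. If two edges $xa$ and $x'a'$ join a component to $a,a'\in I$, then a path from $x$ to $x'$ in this component is closable with $S=\{a,a'\}$; here $x=x'$ or $a=a'$ is allowed. It remains to show that no closable set exists.

Suppose that $P$ is a smallest closable set, and let $B=P\cup S$ be cohesive. As $H\neq\varnothing$, we have $B\neq V$. By Observation~\ref{obs:cut}, some $w\notin B$ has at least $d-1\geq4$ neighbors in $P$. Since $Q$ is safe, $w\notin H$, so $k(w)\leq3$. In a spanning tree of $G|_P$, take the smallest subtree containing all neighbors of $w$ in $P$, and choose one of its leaves. The smallest subtree containing the other neighbors avoids this leaf and is closable. This contradicts the choice of $P$.
\end{proof}

The vertices of $I$ enter~\eqref{eq:identity} with a negative sign. To compensate for them, we follow their edges until we reach $Z\cup H$.

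\begin{notation}
Let:
\begin{itemize}
\item $X$ be the set of vertices of $L$ with no neighbor in $Z\cup H$,
\item $L_0$ be the union of the components of $G|_X$ that have a neighbor in $I$,
\item $T$ be the set of vertices of $L\setminus L_0$ with a neighbor in $I\cup L_0$,
\item $\tau(h)=\deg_{I\cup T}h$ for $h\in Z\cup H$.
\end{itemize}
The vertices of $T$ are called terminals.
\end{notation}

The set $X$ is safe. By Lemma~\ref{lm:safe}, every component of $G|_{L_0}$ is a tree that sends exactly one edge to $I$. Therefore
\begin{equation}
\label{eq:L0}
e(L_0)+e(L_0,I)=|L_0|.
\end{equation}
A terminal $v$ does not lie in $X$, as otherwise it would lie in $L_0$. Thus $v$ has a neighbor in $Z\cup H$. The set $L_0\cup\{v\}$ is safe, so~\eqref{eq:L0} and Lemma~\ref{lm:safe} show that
\begin{equation}
\label{eq:terminal}
\deg_{I\cup L_0}v=1\qquad\text{for every }v\in T.
\end{equation}

\begin{lemma}
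\label{lm:tau_sum}
$\sum_{h\in Z\cup H}\tau(h)\geq(d+1)|I|$.
\end{lemma}

\begin{proof}
A component of $G|_{L_0}$ with $t$ vertices sends $dt+2$ edges to the rest of $G$. One of them goes to $I$ and the others go to $T$. Hence $e(T,L_0)\geq e(L_0,I)$, and~\eqref{eq:terminal} gives
\[
|T|=e(T,I)+e(T,L_0)\geq e(T,I)+e(L_0,I)=e(L,I).
\]
Every terminal has a neighbor in $Z\cup H$, so the sum in question is at least $e(I,Z\cup H)+e(I,L)=(d+1)|I|$.
\end{proof}

\begin{lemma}
\label{lm:tau_small}
If $3\leq k(h)\leq6$, then $\tau(h)\leq k(h)-1$.
\end{lemma}

\begin{proof}
Suppose that $h$ has $k=k(h)$ neighbors in $I\cup T$. For each of these $k$ neighbors that is a terminal, choose a path from it to $I$ whose inner vertices lie in $L_0$. Let $B$ consist of $h$, the $k$ neighbors and the vertices of the chosen paths. Then $B$ is cohesive and $|B\setminus L_0|\leq2k+1$. Since $h$ has $d+k$ neighbors and none of them is in $L_0$, we have $B\neq V$.

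Let $w\notin B$. If $w\in Z\cup H$, then $w$ has no neighbor in $L_0$. Otherwise, by Lemma~\ref{lm:safe}, $w$ is adjacent to at most one inner vertex of each chosen path. In both cases $\deg_Bw\leq3k+1\leq19$, contrary to Observation~\ref{obs:cut}.
\end{proof}

\section{Properties of the minimal counterexample}
\label{sec:min}

We now bound the number of edges inside $L$. A vertex of $H$ can prevent a cycle in $L$ from being a side of a $d$-cut, and we measure this ability by the penalty
\[
b(s)=\begin{cases}
0, & s\leq d-4,\\
s-d+4, & d-4<s\leq2d-11,\\
d-7+d(s-2d+11), & s>2d-11.
\end{cases}
\]
The increment $b(s)-b(s-1)$ equals $0$, $1$ and $d$ in these three ranges.

\begin{definition}
The quality of a set $F\subset L\setminus L_0$ is
\[
q(F)=|F\setminus T|-e(F)+\sum_{h\in H}b\bigl(\deg_{F\setminus T}h\bigr).
\]
\end{definition}

We shall prove that the quality is never negative. Suppose otherwise, and let $F$ be a minimal counterexample: $q(F)=-a\leq-1$, while every proper subset of $F$ has non-negative quality. For $h\in H$, put $s_h=\deg_{F\setminus T}h$ and $\Delta_h=b(s_h)-b(s_h-1)$. Comparing $q(F\setminus\{v\})\geq0$ with $q(F)$, we obtain
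\begin{align}
\deg_Fv&\geq a+1+\sum_{h\in H:\;hv\in E}\Delta_h&&\text{for }v\in F\setminus T,\label{eq:min1}\\
\deg_Fv&\geq a&&\text{for }v\in F\cap T.\label{eq:min2}
\end{align}

\begin{lemma}
\label{lm:inactive}
In a minimal counterexample, $s_h\leq d-4$ for every $h\in H$.
\end{lemma}

\begin{proof}
First suppose that $s_h>2d-11$, so that $\Delta_h=d$. A neighbor $v\in F\setminus T$ of $h$ has $\deg_Fv\leq d+1$, which contradicts~\eqref{eq:min1}. Thus $s_h\leq2d-11$ for all $h\in H$.

Summing~\eqref{eq:min1} and~\eqref{eq:min2} over $F$ gives
\[
2e(F)-2|F\setminus T|\geq(a-1)|F|+\sum_{h\in H}s_h\Delta_h.
\]
By the definition of $q$, the left-hand side equals $2a+2\sum_hb(s_h)$. Hence
\begin{equation}
\label{eq:average}
2a\geq(a-1)|F|+\sum_{h\in H}\bigl(s_h\Delta_h-2b(s_h)\bigr).
\end{equation}
A term of the last sum vanishes if $s_h\leq d-4$, and equals $2d-8-s_h\geq3$ otherwise. If the second case occurs, then $|F|\geq2$, and the right-hand side of~\eqref{eq:average} is at least $2a+1$. This is impossible.
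\end{proof}

\begin{lemma}
\label{lm:quality}
Every subset of $L\setminus L_0$ has non-negative quality.
\end{lemma}

\begin{proof}
Let $F$ be a minimal counterexample. By Lemma~\ref{lm:inactive}, all penalties vanish, so $e(F)>|F\setminus T|$. Moreover, the union of $L_0$ with any subset of $F$ containing at most two terminals is safe.

Suppose that $G|_F$ has a path between two distinct terminals, and let $P$ be the vertex set of a shortest such path. It contains exactly two terminals, so $Q=L_0\cup P$ is safe. But~\eqref{eq:L0} and~\eqref{eq:terminal} give
\[
e(Q)+e(Q,I)\geq|L_0|+(|P|-1)+2>|Q|,
\]
contrary to Lemma~\ref{lm:safe}.

Thus every component $C$ of $G|_F$ has at most one terminal. It is safe, hence a tree, and $e(C)=|C|-1\leq|C\setminus T|$. Summing over the components gives $e(F)\leq|F\setminus T|$, a contradiction.
\end{proof}

For $h\in H$, let $s(h)$ be the number of neighbors of $h$ in $L\setminus T$. Recall that $h$ has no neighbor in $L_0$. Applying Lemma~\ref{lm:quality} to $L\setminus L_0$ and using~\eqref{eq:L0} and~\eqref{eq:terminal}, we obtain:

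\begin{corollary}
\label{cor:light}
$|L|-e(L\cup I)\geq-\sum_{h\in H}b(s(h))$.
\end{corollary}

\section{Improving the estimate for $d$-cuts}
\label{sec:first}

In this section we prove the first of our two inequalities and deduce Theorem~\ref{thm:explicit}.

\begin{lemma}
\label{lm:first}
$\Phi(G)\geq-5|Z|+\frac d2|H|+(d+2)|I|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:tau_sum}, $-d|I|\geq(d+2)|I|-2\sum_{h\in Z\cup H}\tau(h)$. Substitute this and Corollary~\ref{cor:light} into~\eqref{eq:identity}:
\[
\Phi(G)\geq(d+2)|I|-\sum_{h\in Z}\bigl(1+2\tau(h)\bigr)+\sum_{h\in H}\omega(h),
\]
where $\omega(h)=d(k(h)-3)-1-b(s(h))-2\tau(h)$. By Lemma~\ref{lm:tau_small}, each vertex of $Z$ contributes at least $-5$. It remains to check that $\omega(h)\geq d/2$ for $h\in H$. Write $k=k(h)$, $s=s(h)$, $\tau=\tau(h)$, and note that $s+\tau\leq d+k$.

\textbf{Case 1:} $k\leq6$. Then $s\leq d+k\leq2d-11$, so $b(s)\leq k+4$. Also $\tau\leq k-1$ by Lemma~\ref{lm:tau_small}. Hence $\omega(h)\geq d(k-3)-3k-3\geq d-15$.

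\textbf{Case 2:} $k\geq7$ and $s\leq2d-11$. Then $b(s)\leq s$, so $b(s)+2\tau\leq2(d+k)$. Hence $\omega(h)\geq d(k-5)-2k-1\geq2d-15$.

\textbf{Case 3:} $s>2d-11$. Then
\[
b(s)+2\tau\leq d-7+d(s+\tau-2d+11)\leq d(k-d+12)-7,
\]
and $\omega(h)\geq d(d-15)+6$.

Since $d\geq30$, each of these bounds is at least $d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The statement is vacuous for $n=1$. Let $G_0$ be an immune graph of order $n$, and let $G$ consist of two copies of $G_0$ glued at a vertex. By Observation~\ref{obs:glue}, $G$ is immune. The common vertex has degree at least $2d+2$, so~\eqref{eq:standing} holds. For any $\alpha\geq0$,
\begin{equation}
\label{eq:double}
e(G)\geq\alpha|G|\quad\text{implies}\quad e(G_0)\geq\alpha\left(n-\tfrac12\right)\geq\alpha(n-1).
\end{equation}

If $G_0$ has no vertex of degree $d+3$, then neither has $G$. In this case Lemma~\ref{lm:first} gives $e(G)\geq\gamma_d|G|$, which proves (b).

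In general, \eqref{eq:degrees} gives $2e(G)-(d+2)|G|\geq|Z|-|I|$. Adding five times this inequality to the one in Lemma~\ref{lm:first}, we get
\[
(2d+11)e(G)-(d^2+8d+11)|G|\geq0.
\]
Since $\frac{d^2+8d+11}{2d+11}=\frac d2+\frac54-\frac{11}{8d+44}$, this proves (a).
\end{proof}

\section{Estimate for vertices of degree $d+3$}
\label{sec:second}

Only $Z$ has a negative coefficient in Lemma~\ref{lm:first}. We now derive an inequality that is wasteful on $H$ and $I$ but gains on $Z$. In addition to~\eqref{eq:standing}, we assume that $d\geq224$.

For each $h\in H$ choose $k(h)+2$ of its neighbors, and let $R$ be the set of all chosen vertices. Then
\begin{equation}
\label{eq:R}
|R|\leq\sum_{h\in H}(k(h)+2),\qquad\deg_{V\setminus R}h\leq d-2\quad\text{for all }h\in H.
\end{equation}

\begin{notation}
Let:
\begin{itemize}
\item $Q=L\setminus R$ and $Y=L\cap R$,
\item $c$ be the number of components of $G|_Q$,
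\item $Z_0$ be the set of vertices of $Z\setminus R$ with at least $d/2$ neighbors in $Q$.
\end{itemize}
\end{notation}

By~\eqref{eq:R}, $Q$ is safe. In particular, $G|_Q$ is a forest and $|Q|-e(Q)=c$.

\begin{lemma}
\label{lm:second}
$\Phi(G)\geq c-|Z|+\frac d4|Z\setminus Z_0|-(5d+1)|H|-(2d+1)|I|$.
\end{lemma}

\begin{proof}
Each vertex of $Y$ has a neighbor in $H$. So each vertex of $Y\cup I$ has at most $d+1$ neighbors in $L\cup I\cup Z$, and
\[
e(L\cup I)\leq e(Q)+(d+1)(|Y|+|I|)-e(Y\cup I,Z).
\]
Substituting this into~\eqref{eq:identity} and using $|Y|\leq|R|-|Z\cap R|$ with~\eqref{eq:R}, we obtain
\[
\begin{split}
\Phi(G)\geq{}&c-|Z|-(5d+1)|H|-(2d+1)|I|\\
&+d|Z\cap R|+e(Y\cup I,Z)+e(Z\cup H).
\end{split}
\]
The last two terms add up to at least $\frac12\sum_{v\in Z}\deg_{V\setminus Q}v$. A vertex of $Z\setminus Z_0$ either lies in $R$ or has more than $d/2$ neighbors outside $Q$. In both cases it contributes at least $d/4$ to the second line.
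\end{proof}

Next we show that $c$ is large compared with $|Z_0|$. We divide the trees into pieces and sample the pieces at random, a device used for bisections by Kostochka and Melnikov~\cite{KM}.

\begin{lemma}
\label{lm:sampling}
Let $p=120/d$. Then $c\geq56|Z_0|-(d+3)^5p^{(d-1)/2}|G|$.
\end{lemma}

\begin{proof}
Give each $v\in Q$ the weight $\deg_{Z_0}v\leq d+2$, and root every tree of $G|_Q$. While a tree has weight at least $d$, take a deepest vertex whose subtree has weight at least $d$, and cut off this subtree as a \emph{piece}. Its weight is at most $(d+2)+(d+2)(d-1)=d(d+2)$. What finally remains of a tree, if anything, is one more piece. The total weight is at most $(d+3)|Z_0|$, so there are at most $c+2|Z_0|$ pieces.

A \emph{unit} is a piece or a single vertex of $Z_0$. By Lemma~\ref{lm:safe}, a unit contains at most two neighbors of any vertex of $V\setminus H$ that lies outside it. If $S$ is a union of units, of which $j$ are pieces, define
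\[
\sigma(S)=e(S\cap Q,S\cap Z_0)-j-2|S\cap Z_0|.
\]
Removing one unit decreases $\sigma$ by at most $d(d+2)$.

Select the units independently with probability $p$, and let $S_0$ be their union. Since $e(Q,Z_0)\geq d|Z_0|/2$,
\[
\mathbb E\,\sigma(S_0)\geq\frac{p^2d}2|Z_0|-p(c+2|Z_0|)-2p|Z_0|=p\bigl(56|Z_0|-c\bigr).
\]
Call $w\in V\setminus H$ \emph{overloaded} if at least $d+1$ of its neighbors lie in selected units that do not contain $w$. There are at most $\binom{d+3}2$ ways to choose $d+1$ neighbors of $w$, and if they lie in such units, they occupy at least $(d+1)/2$ of them. So $w$ is overloaded with probability at most $(d+3)^2p^{(d+1)/2}$. Obtain $S$ from $S_0$ by removing every unit that contains a neighbor of an overloaded vertex. At most $d+3$ units are removed for each such vertex, whence
\[
\mathbb E\,\sigma(S)\geq p\bigl(56|Z_0|-c\bigr)-(d+3)^5p^{(d+1)/2}|G|.
\]

If the lemma fails, then $\sigma(S)>0$ for some outcome. The pieces are trees, so
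\[
e(S)\geq|S\cap Q|-j+e(S\cap Q,S\cap Z_0)>\sum_{v\in S}(k(v)-1).
\]
Starting from $S$, repeatedly delete a vertex $v$ that has fewer than $k(v)$ neighbors in the current set. The last inequality shows that the process stops at a non-empty set $B$. This set is cohesive, and $B\neq V$ because $H\neq\varnothing$.

A vertex of $S\setminus B$ has at most two neighbors in $B$. A vertex of $H$ has at most $d-2$, by~\eqref{eq:R}. Any other vertex $w\notin B$ lies in no unit of $S$. It has no neighbor in $S$ if it is overloaded, and at most $d$ neighbors in $S$ otherwise. This contradicts Observation~\ref{obs:cut}.
\end{proof}

We are ready to prove the main lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_0$ be an immune graph of order $n$, and again let $G$ consist of two copies of $G_0$ glued at a vertex. Add the inequalities of Lemmas~\ref{lm:first} and~\ref{lm:second} with weights $11$ and $1$. The resulting coefficients of $|H|$ and $|I|$ are non-negative, and $d/4\geq56$. Therefore
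\[
12\,\Phi(G)\geq c-56|Z|+\frac d4|Z\setminus Z_0|\geq c-56|Z_0|.
\]
By Lemma~\ref{lm:sampling},
\[
e(G)-\gamma_d|G|=\frac{\Phi(G)}{2d+1}\geq-\frac{(d+3)^5p^{(d-1)/2}}{12(2d+1)}|G|\geq-\eta_d|G|.
\]
The theorem now follows from~\eqref{eq:double}; it is vacuous if $\gamma_d-\eta_d<0$.
\end{proof}

\section{Sparse graphs without $d$-cuts}
\label{sec:construction}

In this section we prove Theorem~\ref{thm:upper}. The graphs of~\cite{NVV} consist of long paths, vertices joining $d+1$ of these paths, and one vertex adjacent to all the joining vertices. We keep this pattern and add vertices of degree $d+3$, each of which lowers $\Phi$ by one. They create new cohesive sets, but all these sets will be so large that they pull too many joining vertices to their side.

Fix $d\geq3$ and put
\[
r=d+3,\qquad M=32r^4,\qquad\varepsilon=r^{-32},\qquad\theta=(\varepsilon/M)^{d+1}.
\]
Let $N$ be large in terms of $d$; the constants in $O(\cdot)$ may depend on $d$. Take $N$ \emph{rows}, each consisting of $M$ linearly ordered \emph{cells}. A \emph{long tuple} is a sequence of $r$ cells, and a \emph{short tuple} is a sequence of $d+1$ cells. Given a family of tuples, its \emph{incidence graph} is the bipartite multigraph on rows and tuples in which every entry of a tuple gives an edge from this tuple to the row of the entry. Two parallel edges count as a cycle. Put
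\[
z=4r^2N,\qquad y=16MN/\theta,\qquad g=2d(d+1)+d.
\]

\begin{lemma}
\label{lm:tuples}
There is a family of $z'\leq z$ long and $y'\leq y$ short tuples such that:
\begin{enumerate}
\item[(a)] $z'\geq z/2-\sqrt N$, and no cell occurs twice among the long tuples;
\item[(b)] every cycle of the incidence graph contains more than $g$ tuples;
\item[(c)] any $s$ long tuples with $1\leq s\leq\varepsilon N$ meet more than $(r-5/4)s$ rows;
\item[(d)] every set of at least $\varepsilon N$ cells contains all entries of at least $d+1$ short tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard deletion method~\cite{AS}. Take $z$ long and $y$ short tuples whose entries are independent uniformly random cells.

Say that a long tuple \emph{collides} if one of its cells occurs twice among the long tuples. This happens with probability at most $r^2z/(MN)=1/8$. By Markov's inequality, the probability that more than $z/2$ tuples collide is at most $1/4$.

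The expected number of cycles with $j$ tuples is at most $((y+z)r^2/N)^j$, which is $O(1)$ for $j\leq g$. So with probability $1-o(1)$, at most $\sqrt N$ tuples lie on cycles with at most $g$ tuples.

Fix $s\leq\varepsilon N$ long tuples and reveal their entries one by one. If they violate (c), then at least $j=\lceil5s/4\rceil$ entries fall into a previously used row. The probability of this is at most $\binom{rs}j(rs/N)^j\leq(\mathrm er^2s/N)^{5s/4}$. Hence (c) fails with probability at most
\[
\sum_{1\leq s\leq\varepsilon N}\Bigl(\frac{4\mathrm er^2N}s\Bigr)^s\Bigl(\frac{\mathrm er^2s}N\Bigr)^{5s/4}\leq\sum_{s\geq1}\bigl(38\,r^{9/2}\varepsilon^{1/4}\bigr)^s\leq\sum_{s\geq1}5^{-s}=\frac14.
\]

Finally, fix a set of at least $\varepsilon N$ cells. The number of short tuples inside it is binomial with mean at least $\theta y=16MN$. By Chernoff's bound, it is smaller than $8MN$ with probability at most $\mathrm e^{-2MN}$. There are at most $2^{MN}$ sets of cells, so with probability $1-o(1)$ each set of this size contains at least $8MN$ short tuples.

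Choose an outcome in which none of the four bad events occurs. Delete the colliding long tuples and all tuples that lie on cycles with at most $g$ tuples. The remaining family satisfies (a)--(d).
\end{proof}

We turn such a family into a graph $G$ as follows.
\begin{itemize}
\item For each row, list the entries of tuples that fall into it, cell by cell. Within a cell, list the entries of short tuples first, and then the entry of a long tuple, if there is one.
\item Divide each non-empty list into consecutive \emph{blocks} of $d$ entries; the last block may be shorter. The blocks are vertices of $G$, and consecutive blocks of a row are adjacent.
\item Each tuple is a vertex of $G$, adjacent to the blocks containing its entries.
\item Add a clique $K$ on $2d+1$ new vertices, and join one vertex $u\in K$ to all short tuples. Join each block to as many vertices of $K$ as are needed to make its degree exactly $d+2$.
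\end{itemize}
By (b), the entries of a tuple lie in distinct rows, so $G$ is simple. Blocks and short tuples have degree $d+2$, and long tuples have degree $d+3$.

\begin{lemma}
\label{lm:immune}
The graph $G$ is immune.
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ is a $d$-cut. It cannot split $K$, so we may assume that $K\subset A$. The condition at $u$ shows that $B$ contains at most $d$ short tuples. At most $d(d+1)$ edges join them to blocks. Let $s$ be the number of long tuples in $B$, and call an edge \emph{red} if it joins a long tuple in $B$ to a block in $B$. Since $B$ is cohesive, the number $f$ of red edges is at least $3s$.

An \emph{interval} is a maximal run of consecutive blocks of a row that belong to $B$. Every block in $B$ has at least two neighbors in $B$, so every interval sends at least two edges to tuples in $B$. In particular, at most $d(d+1)$ intervals meet exactly one red edge.

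The edges of $G|_B$ between tuples and blocks correspond to a non-empty subgraph of the incidence graph with minimum degree at least two. It contains a cycle, so (b) gives $s>g-d=2d(d+1)$. The red edges meet at most $(f+d(d+1))/2$ intervals, and hence at most that many rows. The long tuples in $B$ have $rs-f$ other entries. So the number of rows they meet is at most
\[
rs-\frac f2+\frac{d(d+1)}2\leq rs-\frac{3s}2+\frac s4.
\]
By (c), $s>\varepsilon N$.

Call a cell \emph{covered} if all entries of short tuples in it belong to blocks from $B$. Suppose that an interval meets $j\geq2$ red edges. By (a), these edges come from $j$ distinct cells. By the order of the list, all these cells except possibly the first are covered. As $j-1\geq j/2$, and distinct red edges come from distinct cells, the number of covered cells is at least $(f-d(d+1))/2\geq s>\varepsilon N$.

By (d), at least $d+1$ short tuples have all their entries in covered cells. Each of them has $d+1$ neighbors in $B$, and therefore belongs to $B$. But $B$ contains at most $d$ short tuples, a contradiction.
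\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t$ be the number of blocks. They have degree $d+2$ and form at most $N$ paths, so at most $(d+1)t+N$ edges meet them. Thus
\[
e(G)\leq(d+1)t+N+y'+O(1),\qquad|G|=t+y'+z'+O(1).
\]
Counting entries gives $dt\leq(d+3)z'+(d+1)y'+(d-1)N$. Consequently,
\[
\begin{split}
\Phi(G)&\leq d^2t-d(d+1)y'-(d^2+3d+1)z'+(2d+1)N+O(1)\\
&\leq-z'+(d^2+d+1)N+O(1).
\end{split}
\]
Since $z'\geq2r^2N-\sqrt N$, it follows that $e(G)\leq\gamma_d(|G|-1)-N$ for large $N$. The same count of entries shows that $|G|\leq3y$. As $r\geq6$,
\[
\frac{3y}N=1536\,r^4\bigl(32r^{36}\bigr)^{d+1}\leq r^{9+38(d+1)}\leq r^{40r}.
\]
By Lemma~\ref{lm:immune} and~\eqref{eq:inf}, $\alpha_d\leq\gamma_d-r^{-40r}$.
\end{proof}

\section{Conclusion}

We have shown that $\log(\gamma_d-\alpha_d)/(d\log d)$ lies between $-40-o(1)$ and $-1/2+o(1)$, and it would be interesting to know whether it has a limit. The exact value of $\alpha_d$ remains unknown for every $d\geq2$, and our lower bounds do not apply when $d<30$. In particular, we leave open the question from~\cite{NVV} whether $\mu_2(n)\geq15(n-1)/7$ for all $n\geq5$. For such small $d$, the penalty of Section~\ref{sec:min} is too large for vertices of moderate degree, and one would probably need cohesive sets that contain several of these vertices.

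\end{document}
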